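\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{prop}[theorem]{PROPOSITION}
\newtheorem{remark}[theorem]{REMARK}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Mp}{\mathfrak M}
\title{The $L^p$ boundedness of the wave operators for matrix Schr\"odinger equations with potentials of critical decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the wave operators for matrix Schr\"odinger equations on the half line, with any selfadjoint boundary condition, are bounded in $L^p$ if the potential is integrable and $\beta:=\limsup_{x\to\infty}x\int_x^\infty|V(y)|\,dy$ satisfies $\beta<3/4$ when $1<p<2$, and $\beta<1/p+1/p^2$ when $2<p<\infty$. Both constants are optimal, and boundedness can fail at equality. In particular, decay $o(x^{-2})$ suffices for all $1<p<\infty$, while there is a potential with $|V(x)|\le\frac34x^{-2}$ for which the wave operators are bounded only in $L^2$. For potentials with a finite first moment, we prove that the wave operators relative to the Neumann Laplacian are bounded in $L^1$, or in $L^\infty$, if and only if the scattering matrix is the identity at zero and infinite energy. We also treat the line with a point interaction. There the endpoint criterion contains an additional Dini condition, which follows from a logarithmically weighted first moment but not from the first moment alone.
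\end{abstract}

\section{Introduction}

We study the wave operators for the matrix Schr\"odinger equation on the half line,
\begin{gather}
i\partial_tu(t,x)=\left(-\partial_x^2+V(x)\right)u(t,x),\qquad t\in\R,\ x\in\R^+:=(0,\infty),\\
-B^\dagger u(t,0)+A^\dagger\partial_xu(t,0)=0.\label{bc}
\end{gather}
The function $u$ takes values in $\C^n$. Throughout the paper the $n\times n$ matrices $A,B$ and $V(x)$ satisfy
\begin{equation}\label{standing}
A^\dagger B=B^\dagger A,\qquad A^\dagger A+B^\dagger B>0,\qquad V(x)=V(x)^\dagger,\qquad \int_0^\infty|V(x)|\,dx<\infty .
\end{equation}
Every selfadjoint boundary condition can be written in this way \cite{AW}. We measure the decay of the potential by
\begin{equation}
\sigma(x):=\int_x^\infty|V(y)|\,dy,\qquad\beta(V):=\limsup_{x\to\infty}x\,\sigma(x).
\end{equation}

Weder \cite{W22} proved that the wave operators are bounded in $L^p$, $1<p<\infty$, for potentials in the Faddeev class $L^1_1$, where $V\in L^1_\gamma$ means $\int(1+|x|)^\gamma|V|\,dx<\infty$. He proved boundedness in $L^1$ and $L^\infty$ when $V\in L^1_\gamma$, $\gamma>5/2$, and the scattering matrix is the identity at zero and infinite energy. We improve both theorems.

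Potentials in $L^1_1$ have $\beta(V)=0$. For each $1<p<\infty$ we find the exact threshold for $\beta(V)$ below which the wave operators are always bounded in $L^p$. For arbitrary finite $\beta(V)$ we give a necessary and sufficient condition when $p<2$, and we determine the range of $p$ whenever the zero-energy solutions decay with an exponent smaller than $1/2$. For $p=1,\infty$ we give a necessary and sufficient condition in the whole class $L^1_1$. Two questions are left open: a criterion for an individual operator when $p>2$ and this exponent is at least $1/2$, and an endpoint criterion outside $L^1_1$.

In the scalar case on the line, boundedness for $1<p<\infty$ was proven by Weder \cite{W99}, Galtbayar and Yajima \cite{GY}, D'Ancona and Fanelli \cite{DF}, and, with delta interactions, by Duch\^ene, Marzuola and Weinstein \cite{DMW}. All these works assume at least a finite first moment. In \cite{W99} the cases $p=1,\infty$ were obtained for exceptional potentials in $L^1_\gamma$, $\gamma>5/2$, whose zero-energy Jost solution tends to one at both ends of the line. Recently Huang and Yao \cite{HY} proved unboundedness at the endpoints for generic potentials that are $O(|x|^{-s})$, $s>7$, and for the remaining exceptional potentials when they have compact support. Our Theorem~\ref{line2} settles the endpoint problem for all potentials in $L^1_1$. It shows that the classification found in \cite{W99,HY} persists under a logarithmic strengthening of the first moment condition, and that it fails in $L^1_1$.

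For slower decay, Hoshiya and Taira \cite{HT} proved unboundedness for all $p\ne2$ for smooth negative potentials of size $|x|^{-s}$, $1<s<2$. The exact inverse-square potential can be treated with the Hankel transform; see the transplantation theorem of Guy \cite{Guy} and the work of Miao, Su and Zheng \cite{MSZ}. Here we assume no sign, smoothness or asymptotic form of $V$.

The interest of these bounds comes from the identity $F(H)P_{\rm ac}(H)=W_\pm F(H_0)W_\pm^\dagger$, which transfers $L^p$--$L^q$ estimates from the free operator $H_0$ to $H$. The proofs in \cite{W22} use the integrability of the transformation kernel and of the Fourier transform of $S-S_\infty$. Neither is available when $V\notin L^1_1$. We work instead at one frequency scale at a time, and control the scattering matrix by a finite-difference form of Wigner's time-delay identity \cite{Wig}. The role of the zero-energy solutions is analogous to that of harmonic functions in Shen's criterion for the Riesz transform \cite{Shen}.

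Section~\ref{nota} fixes the notation. Sections~\ref{half} and \ref{line} contain the statements for the half line and for the line, and Section~\ref{proofs} contains the proofs. The example at the threshold $3/4$ is constructed in the Appendix.

\section{Notation}\label{nota}

We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, $I$ for the identity matrix, and $\|\cdot\|_p$ for the $L^p$ norm. A prime on a function denotes the derivative in $x$, and $1/p+1/p'=1$. An operator $W$ on $L^2$ is \emph{bounded in $L^p$} if $\|WY\|_p\le C\|Y\|_p$ for $Y\in L^2\cap L^p$.

We put $\hat g(k):=(2\pi)^{-1/2}\int_\R e^{-ikx}g(x)\,dx$, and $a(D)$ is the operator that multiplies $\hat g$ by $a$. By $\Mp_p$ we denote the bounded matrix functions $a$ such that $\|a(D)g\|_p\le C\|g\|_p$ for all Schwartz functions $g$. Further, $M_qg:=(M|g|^q)^{1/q}$, where $M$ is the Hardy--Littlewood maximal operator.

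For $\lambda>0$ and a fixed $\alpha\in(1/2,1)$ we set $I_\lambda:=[\lambda/2,2\lambda]$ and
\[
\|a\|_{(\lambda)}:=\sup_{k\in I_\lambda}|a(k)|+\sup_{k,l\in I_\lambda,\,k\ne l}\Big(\frac{\lambda}{|k-l|}\Big)^\alpha|a(k)-a(l)| .
\]
This norm is submultiplicative. Sums over $\lambda$ run over the numbers $2^j$, $j\in\mathbb Z$. We fix $\psi\in C_0^\infty((1/2,2))$ with $\psi\ge0$ and $\sum_\lambda\psi(k/\lambda)=1$ for $k>0$.

For vector or matrix functions we write
\[
\rho_u(x):=\left(|u(x)|^2+x^2|u'(x)|^2\right)^{1/2},\qquad [u,v]:=u^\dagger v'-(u')^\dagger v .
\]
Constants $C$ do not depend on the variables $k,l,\lambda,r,x,y$, nor on the solution being estimated.

\section{The wave operators on the half line}\label{half}

Let $H$ be the selfadjoint realization of $-d^2/dx^2+V$ in $L^2(\R^+,\C^n)$ with the boundary condition \eqref{bc}, and let $S(k)$ be its scattering matrix, see \eqref{defS}. We fix a selfadjoint unitary matrix $\Gamma$ and denote by $H_\Gamma$ the operator $-d^2/dx^2$ with
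\[
(I-\Gamma)Y(0)=0,\qquad(I+\Gamma)Y'(0)=0 ,
\]
that is, with boundary matrices $I+\Gamma$ and $I-\Gamma$. The choice $\Gamma=I$ gives the Neumann operator $H_0$ used in \cite{W22}. Another choice will give the line. The wave operators are
\[
W_\pm:=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_\Gamma}.
\]
Each statement below holds for either sign. Our main result for $1<p<\infty$ is the following.

\begin{theorem}\label{main}
Put $\beta_p:=3/4$ for $1<p<2$, and $\beta_p:=1/p+1/p^2$ for $2<p<\infty$.
\begin{enumerate}
\item[(a)] If $\beta(V)<\beta_p$, then $W_\pm$ is bounded in $L^p(\R^+,\C^n)$ and $W_\pm^\dagger$ is bounded in $L^{p'}(\R^+,\C^n)$. In particular, if $\beta(V)=0$, both are bounded for all $1<p<\infty$.
\item[(b)] Let $n=1$, $\Gamma=1$, and let $H$ have the Neumann condition. For each $2<p<\infty$ there is a potential with $\beta(V)=\beta_p$ for which $W_\pm$ is unbounded in $L^p$. Moreover, there is a bounded potential with $|V(x)|\le\frac34x^{-2}$ for which $W_\pm$ is unbounded in $L^p$ for every $p\in[1,\infty]\setminus\{2\}$.
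\end{enumerate}
\end{theorem}

Part (a) follows from a result on individual operators. Let $\Z$ be the $n$-dimensional space of solutions of $\phi''=V\phi$ that satisfy \eqref{bc}. We define $\delta(H)$ as the infimum of the numbers $\delta\ge0$ for which there is a $C$ with
\begin{equation}\label{G}
\rho_\phi(x)\le C\,(y/x)^\delta\rho_\phi(y),\qquad0<x\le y,\quad\phi\in\Z .
\end{equation}

\begin{theorem}\label{exact}
Suppose that $\beta(V)<\infty$ and $1<p<\infty$.
\begin{enumerate}
\item[(a)] If $W_\pm$ is bounded in $L^p$, then $S\in\Mp_p$. For $1<p<2$ the converse holds.
\item[(b)] If $\delta(H)<1/2$, then $W_\pm$ is bounded in $L^p$ if and only if $\delta(H)<1/p$.
\item[(c)] If $V\ge0$ and $A^\dagger B\ge0$, then $\delta(H)=0$, so that $W_\pm$ is bounded in $L^p$ for all $1<p<\infty$.
\end{enumerate}
\end{theorem}

We turn to the endpoints. For $V\in L^1_1$ the limits $S(0):=\lim_{k\to0}S(k)$ and $S_\infty:=\lim_{|k|\to\infty}S(k)$ exist \cite{AKW,AW}.

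\begin{theorem}\label{end}
Suppose that $V\in L^1_1$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $W_\pm$ is bounded in $L^1(\R^+,\C^n)$.
\item[(ii)] $W_\pm$ is bounded in $L^\infty(\R^+,\C^n)$.
\item[(iii)] $\int_0^\infty|S(k)-\Gamma|\,dk/k<\infty$.
\item[(iv)] $S(0)=S_\infty=\Gamma$, and every bounded $\phi\in\Z$ satisfies
\begin{equation}\label{dini}
\int_1^\infty|(I-\Gamma)\phi(x)|\,\frac{dx}x<\infty .
\end{equation}
\end{enumerate}
When they hold, $W_\pm$ and $W_\pm^\dagger$ are bounded in $L^p$ for all $1\le p\le\infty$. Condition \eqref{dini} can be omitted if $\Gamma=I$, or if $\int_0^\infty x\log(2+x)|V(x)|\,dx<\infty$.
\end{theorem}

\begin{remark}{\rm
For $\Gamma=I$, Theorem~\ref{end} lowers the hypothesis $\gamma>5/2$ of \cite{W22} to $\gamma=1$. It also shows that the condition $S(0)=S_\infty=I$ is necessary for every potential and boundary condition; in \cite{W22} this was illustrated by an example.}
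\end{remark}

\section{The wave operators on the line}\label{line}

We use the reduction to the half line of \cite{AW,W22}. Let $\mathcal V$ be an integrable selfadjoint $n\times n$ potential on $\R$. For $Z=(Z_+,Z_-)^T\in L^2(\R^+,\C^{2n})$ define $(\mathbf UZ)(\pm x):=Z_\pm(x)$, $x>0$, and put
\begin{equation}\label{fold}
V(x):=\begin{pmatrix}\mathcal V(x)&0\\0&\mathcal V(-x)\end{pmatrix},\qquad\Gamma:=\begin{pmatrix}0&I\\I&0\end{pmatrix}.
\end{equation}
Then $H_{0,\R}:=\mathbf UH_\Gamma\mathbf U^\dagger$ is the free Hamiltonian on the line. The operator $H_\R:=\mathbf UH\mathbf U^\dagger$ is $-d^2/dx^2+\mathcal V$ with the point interaction at the origin that is determined by the $2n\times2n$ matrices $A,B$. There is no point interaction if $A=I+\Gamma$ and $B=I-\Gamma$. The scattering matrix on the line, with the transmission coefficients on the diagonal, is $S_\R=S\Gamma$. We write $W_{\pm,\R}$ for the wave operators of the pair $(H_\R,H_{0,\R})$, and
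\[
\beta(\mathcal V):=\max_\pm\,\limsup_{x\to\infty}\,x\int_x^\infty|\mathcal V(\pm y)|\,dy .
\]

\begin{theorem}\label{line1}
If $\beta(\mathcal V)<\beta_p$, then $W_{\pm,\R}$ is bounded in $L^p(\R,\C^n)$, for any point interaction. This can fail for $\beta(\mathcal V)\le\beta_p$, already for even scalar potentials without point interaction. If there is no point interaction, $\mathcal V\ge0$ and $\beta(\mathcal V)<\infty$, then $W_{\pm,\R}$ is bounded in $L^p$ for all $1<p<\infty$.
\end{theorem}

For $\mathcal V\in L^1_1$ let $f_l(0,x)$ be the matrix solution of $\phi''=\mathcal V\phi$ on $\R$ that tends to $I$ as $x\to+\infty$.

\begin{theorem}\label{line2}
Suppose that $\mathcal V\in L^1_1$, and let $p=1$ or $p=\infty$.
\begin{enumerate}
\item[(a)] $W_{\pm,\R}$ is bounded in $L^p$ if and only if $\int_0^\infty|S_\R(k)-I|\,dk/k<\infty$. Without point interaction this is equivalent to
\begin{equation}\label{linedini}
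\int_1^\infty|f_l(0,x)-f_l(0,-x)|\,\frac{dx}x<\infty .
\end{equation}
\item[(b)] If $\int_\R|x|\log(2+|x|)|\mathcal V|\,dx<\infty$, then $W_{\pm,\R}$ is bounded in $L^p$ if and only if $S_\R(0)=S_{\R,\infty}=I$.
\item[(c)] There is a smooth scalar potential, without point interaction, with $\int_\R|x|\log^\gamma(2+|x|)|\mathcal V|\,dx<\infty$ for all $\gamma<1$ and $S_\R(0)=S_{\R,\infty}=I$, for which $W_{\pm,\R}$ is unbounded in $L^1$ and in $L^\infty$.
\end{enumerate}
\end{theorem}

\section{Scattering theory and the $L^p$ boundedness of the wave operators}\label{proofs}

\subsection{Scattering theory on the half line}

The following facts hold under \eqref{standing}; see \cite[Chapters 3 and 4]{AW} and the summary in \cite[Section 5.1]{W22}. For real $k\ne0$ the equation $-u''+Vu=k^2u$ has the Jost solution $f(k,x)=e^{ikx}m(k,x)$, where
\begin{equation}\label{volterra}
m(k,x)=I+\int_x^\infty\frac{e^{2ik(y-x)}-1}{2ik}V(y)m(k,y)\,dy,\qquad m'(k,x)=-\int_x^\infty e^{2ik(y-x)}V(y)m(k,y)\,dy .
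\end{equation}
The matrix $J(k):=f(-k,0)^\dagger B-f'(-k,0)^\dagger A$ is invertible, and we set
\begin{equation}\label{defS}
S(k):=-J(-k)J(k)^{-1},\qquad\Psi(k,x):=f(-k,x)+f(k,x)S(k).
\end{equation}
The matrix $S(k)$ is unitary, continuous for $k\ne0$, and $S(-k)=S(k)^\dagger$. The physical solution $\Psi$ satisfies \eqref{bc}. The generalized Fourier maps $\mathbf F^\pm$ have adjoints
\[
((\mathbf F^\pm)^\dagger Z)(x)=(2\pi)^{-1/2}\int_0^\infty\Psi(\mp k,x)Z(k)\,dk .
\]
The wave operators relative to $H_0$ exist, are complete, and equal $(\mathbf F^\pm)^\dagger$ composed with the cosine transform \cite[Theorem 4.4.3]{AW}.

If $V\in L^1_1$, then in addition $m$ is bounded, $S(k)=S_\infty+O(1/|k|)$ with $S_\infty$ independent of $V$ \cite[Theorem 3.10.6]{AW}, and \cite{AM,AW}
\begin{equation}\label{marchenko}
f(k,x)=e^{ikx}I+\int_x^\infty K(x,y)e^{iky}\,dy,\qquad|K(x,y)|\le C\sigma\Big(\frac{x+y}2\Big).
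\end{equation}

The physical solution of $H_\Gamma$ is $\Psi_\Gamma(k,x)=e^{-ikx}I+e^{ikx}\Gamma$, and the chain rule gives $W_\pm=(\mathbf F^\pm)^\dagger\mathbf F_\Gamma^\pm$. Extend $Y$ to a function $g=\mathcal EY$ on $\R$ by $g(-x)=\Gamma g(x)$. Then $(\mathbf F^\pm_\Gamma Y)(k)=\hat g(\pm k)$ and $\hat g(-k)=\Gamma\hat g(k)$. Therefore
\begin{equation}\label{W}
(W_\pm Y)(x)=\frac1{\sqrt{2\pi}}\int_{\pm k>0}\Psi(-k,x)\hat g(k)\,dk=\frac1{\sqrt{2\pi}}\int_\R f(k,x)\Sigma_\pm(k)\hat g(k)\,dk,
\end{equation}
where
\[
\Sigma_\pm(k):=I\quad\text{for }\pm k>0,\qquad\Sigma_\pm(k):=S(k)\Gamma\quad\text{for }\pm k<0 .
\]
We use \eqref{W} when $\hat g\in C_0^\infty(\R\setminus\{0\})$; these $Y$ are dense in $L^2\cap L^p$ for $1<p<\infty$. When $V\in L^1_1$ we use it whenever $\hat g\in L^1\cap L^2$. For $1<p<\infty$, the boundedness of the Hilbert transform and the relation $S(-k)=S(k)^\dagger$ show that the conditions $S\in\Mp_p$, $\chi_{\R^+}S\in\Mp_p$ and $\Sigma_\pm\in\Mp_p$ are equivalent.

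\begin{lemma}\label{nec}
Let $1<p<\infty$, or let $V\in L^1_1$ and $1\le p\le\infty$. If $W_\pm$ is bounded in $L^p$, then $\Sigma_\pm\in\Mp_p$.
\end{lemma}

\begin{proof}
Let $h$ be a Schwartz function, with $\hat h\in C_0^\infty(\R\setminus\{0\})$ in the first case. Put $Y_t(x):=h(x-t)+\Gamma h(-x-t)$ for $x>0$. Then $\|Y_t\|_p\le2\|h\|_p$, and by \eqref{W},
\[
(W_\pm Y_t)(x+t)=\frac1{\sqrt{2\pi}}\int_\R e^{ikx}m(k,x+t)\Sigma_\pm(k)\left(\hat h(k)+e^{2ikt}\Gamma\hat h(-k)\right)dk .
\]
By dominated convergence and the Riemann--Lebesgue lemma this tends to $(\Sigma_\pm(D)h)(x)$ as $t\to\infty$, for every $x\in\R$. Fatou's lemma gives $\|\Sigma_\pm(D)h\|_p\le C\|h\|_p$. In the first case we conclude by density.
\end{proof}

\subsection{Estimates for the solutions and for the scattering matrix}

From now on $\beta(V)<\infty$, so that $x\sigma(x)$ is bounded on $\R^+$. If $-u''+Vu=k^2u$ and $-v''+Vv=l^2v+G$, then
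\begin{equation}\label{green}
[u,v]'=(k^2-l^2)u^\dagger v-u^\dagger G .
\end{equation}
If $u$ and $v$ satisfy \eqref{bc}, their Cauchy data at zero have the form $(Aw,Bw)$, and so $[u,v](0)=0$. Evaluating at infinity, we find $[f(k),f(k)]=2ikI$ and $[f(-k),f(k)]=0$.

Let $L\ge2$ and $|k|t\le L$, and suppose that $-u''+Vu-k^2u=G$ on $[t/L,t]$. Since $t\int_{t/L}^t|V|\le CL$, Gronwall's inequality for $(u,tu')$ gives
\begin{equation}\label{loc}
\rho_u(x)\le C_L\Big(\rho_u(y)+t^2\sup_{[t/L,t]}|G|\Big),\qquad x,y\in[t/L,t].
\end{equation}
Next, let $\phi''=V\phi$ and $a:=\max_{[t,2t]}|\phi|$. Taylor's formula on $[t,2t]$ gives $\rho_\phi(t)\le Ca$, and then \eqref{loc} gives $|\phi'|\le Ca/t$ there. Thus $|\phi|\ge a/2$ on a subinterval of length comparable to $t$, and
\begin{equation}\label{rev}
\rho_\phi(t)^p\le\frac Ct\int_t^{2t}|\phi(x)|^p\,dx,\qquad1\le p<\infty .
\end{equation}
Since $V\in L^1$, Gronwall's inequality also gives, for each $x_0$,
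\begin{equation}\label{near0}
\rho_\phi(x)\le C_{x_0}\rho_\phi(y),\qquad0<x\le y\le x_0 .
\end{equation}
By \eqref{loc}--\eqref{near0}, in order to prove \eqref{G} it is enough to show, for some $x_0$, that
\begin{equation}\label{Gweak}
|\phi(x)|\le C(y/x)^\delta\rho_\phi(y),\qquad x_0\le x\le y .
\end{equation}

\begin{lemma}\label{beta}
If $0<\delta<1$ and $\beta(V)<\delta(1+\delta)$, then \eqref{Gweak} holds for every solution of $\phi''=V\phi$. Hence $\delta(H)\le\delta$.
\end{lemma}

\begin{proof}
Choose $b<\delta(1+\delta)$ and $x_0$ such that $\sigma(x)\le b/x$ for $x\ge x_0$. For $x\geq x_0$ the function $h(t):=(t-x)t^{-\delta}$ is increasing on $[x,\infty)$ and vanishes at $x$. Thus
\[
\int_x^\infty h|V|\,dt=\int_x^\infty\frac{dh}{dt}\,\sigma\,dt\le b\int_x^\infty\frac{h(t)}{t^2}\,dt=\frac{b\,x^{-\delta}}{\delta(1+\delta)} .
\]
Let $N:=\max_{x_0\le x\le y}(x/y)^\delta|\phi(x)|$. The formula $\phi(x)=\phi(y)+(x-y)\phi'(y)+\int_x^y(t-x)V\phi\,dt$ yields
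\[
N\le2\rho_\phi(y)+\frac{b}{\delta(1+\delta)}N,
\]
and the last term can be absorbed.
\end{proof}

\begin{lemma}\label{outer}
For $\lambda x\ge1$ put $\eta(\lambda,x):=\lambda^{\alpha-1}\int_x^\infty y^\alpha|V(y)|\,dy$. Then
\[
\|m(\pm\,\cdot,x)-I\|_{(\lambda)}+\lambda^{-1}\|m'(\pm\,\cdot,x)\|_{(\lambda)}\le C\eta(\lambda,x)\le C(\lambda x)^{\alpha-1}.
\]
In particular, $\rho_{\Psi(k)}(1/\lambda)\le C$ for $|k|\in I_\lambda$.
\end{lemma}

\begin{proof}
The bound on $\eta$ follows by dividing $[x,\infty)$ into dyadic intervals. For $y\ge x\ge1/\lambda$ we have $\|e^{\pm2ik(y-x)}\|_{(\lambda)}\le C(\lambda y)^\alpha$ and $\|1/k\|_{(\lambda)}\le C/\lambda$. So the $j$-th term of the Neumann series of \eqref{volterra} has norm at most $(C\eta)^j/j!$. This proves the estimate for $m$, and the formula for $m'$ gives the other one. The last assertion follows because $S$ is unitary.
\end{proof}

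The next lemma controls the variation of $S$ without any estimate of $J(k)^{-1}$. We write $\Psi^0(k,x):=e^{-ikx}I+e^{ikx}S(k)$.

\begin{lemma}\label{two}
For $k,l\in I_\lambda$ and $r=1/\lambda$,
\[
|S(k)-S(l)|\le C\Big(\frac{|k-l|}\lambda\Big)^\alpha\Big\{|S(l)-S(k)^\dagger|+\eta(\lambda,r)+\lambda\int_0^r|\Delta(x)|\,dx\Big\},
\]
where $\Delta(x):=\Psi(k,x)^\dagger\Psi(l,x)-\Psi^0(k,x)^\dagger\Psi^0(l,x)$.
\end{lemma}

\begin{proof}
Introduce the $n\times2n$ matrices $F(k):=(f(-k,\cdot),f(k,\cdot))$ and $F^0(k):=(e^{-ikx}I,e^{ikx}I)$, and let $X(k)$ be the $2n\times n$ matrix with blocks $I$ and $S(k)$. Then $\Psi=FX$ and $\Psi^0=F^0X$. Put
\[
R(k,l):=[F(k),F(l)](r)-[F^0(k),F^0(l)](r).
\]
The Wronskian relations for $f$ give $R(k,k)=0$, and Lemma~\ref{outer} gives $\|R(k,\cdot)\|_{(\lambda)}\le C\lambda\eta(\lambda,r)$. Hence
\[
|R(k,l)|\le C\lambda\,\eta(\lambda,r)\,(|k-l|/\lambda)^\alpha .
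\]
Integrate \eqref{green} over $(0,r)$ for $\Psi$, and with $V=0$ for $\Psi^0$, and subtract. Since $\Psi$ satisfies \eqref{bc}, we obtain
\[
[\Psi^0(k),\Psi^0(l)](0)=(k^2-l^2)\int_0^r\Delta\,dx-X(k)^\dagger R(k,l)X(l).
\]
By direct computation the left side equals
\[
i(k+l)\left(S(k)^\dagger S(l)-I\right)+i(l-k)\left(S(l)-S(k)^\dagger\right).
\]
Now divide by $k+l$ and use $|S(k)^\dagger S(l)-I|=|S(l)-S(k)|$.
\end{proof}

We now consider the region $\lambda x\le1$. For $r>0$ let $\Pi_ru$ be the element $\phi\in\Z$ that minimizes $\rho_{u-\phi}(r)$. It corresponds to an orthogonal projection in $\C^{2n}$, so $\Pi_r$ is linear and $\rho_{\Pi_ru}(r)\le\rho_u(r)$. We put
\begin{gather*}
N_r(u):=\sup_{0<x\le r}(x/r)^\delta|u(x)|,\qquad N_{p,r}(u):=\Big(\frac1r\int_0^r|u|^p\,dx\Big)^{1/p},\\
K_p(r):=\sup\{N_{p,t}(\phi)/\rho_\phi(t):\ 0<t\le r,\ 0\ne\phi\in\Z\}.
\end{gather*}
By \eqref{near0}, $K_p(r)$ is finite for each $r$.

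\begin{lemma}\label{apriori}
Suppose that \eqref{G} holds with $0<\delta<1/2$. Let $u$ satisfy \eqref{bc} and $-u''+Vu=G$ on $(0,r)$, with $G$ bounded. Then
\begin{align}
N_r(\rho_{u-\Pi_ru})&\le Cr^2N_r(G),\label{ap1}\\
N_{p,r}(u-\Pi_ru)&\le C(1+K_p(r))\,r^2N_r(G),\label{ap2}\\
N_r(\rho_u)&\le C\left(\rho_u(r)+r^2N_r(G-k^2u)\right)\qquad\text{if }|k|r\le2.\label{ap3}
\end{align}
\end{lemma}

\begin{proof}
The Wronskian of two elements of $\Z$ vanishes. Hence the orthogonal complement in $\C^{2n}$ of $\{(\phi(t),t\phi'(t)):\phi\in\Z\}$ is $\{(-t\phi'(t),\phi(t)):\phi\in\Z\}$. By \eqref{green}, \eqref{G} and $2\delta<1$, for $t\le r$,
\[
\rho_{u-\Pi_tu}(t)=\sup_{0\ne\phi\in\Z}\frac{t\,|[\phi,u](t)|}{\rho_\phi(t)}\le Ct\int_0^t(t/y)^\delta|G(y)|\,dy\le Ct^2(r/t)^\delta N_r(G).
\]
Let $t_j:=2^{-j}r$, $\phi_j:=\Pi_{t_j}u$ and $b_j:=t_j^2(r/t_j)^\delta N_r(G)$. By \eqref{loc}, $\rho_{u-\phi_j}\le Cb_j$ on $[t_{j+1},t_j]$. Consequently $\rho_{\phi_{j+1}-\phi_j}(t_{j+1})\le Cb_j$. On $(t_{i+1},t_i]$ we write
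\[
u-\phi_0=(u-\phi_i)+\sum_{j<i}(\phi_{j+1}-\phi_j).
\]
Applying \eqref{G} to each difference gives $\rho_{u-\phi_0}(x)\le C(r/x)^\delta N_r(G)\sum_jt_j^2$, which is \eqref{ap1}. In this decomposition $\phi_{j+1}-\phi_j$ occurs exactly on $(0,t_{j+1}]$. So the definition of $K_p$ gives $N_{p,r}(u-\phi_0)\le C(1+K_p(r))\sum_jb_j$, which is \eqref{ap2}.

From \eqref{ap1} and \eqref{G} we get
\[
N_r(\rho_u)\le C\left(\rho_u(r)+r^2N_r(G-k^2u)\right)+Ck^2r^2N_r(\rho_u).
\]
This proves \eqref{ap3} when $|k|r\le c$, for a small $c>0$. In general we apply this case on $(0,cr/2]$ and use \eqref{loc} on $[cr/2,r]$.
\end{proof}

\begin{prop}\label{inner}
Suppose that \eqref{G} holds with $0<\delta<1/2$. Then $\|S\|_{(\lambda)}\le C$ for all $\lambda>0$, and
\begin{equation}\label{innerest}
\|\Psi(\pm\,\cdot,x)\|_{(\lambda)}+x\|\Psi'(\pm\,\cdot,x)\|_{(\lambda)}\le C(\lambda x)^{-\delta},\qquad\lambda x\le1 .
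\end{equation}
Moreover, $S\in\Mp_p$ for $1<p<\infty$.
\end{prop}

\begin{proof}
Let $r=1/\lambda$ and $k,l\in I_\lambda$. Lemma~\ref{outer} and \eqref{ap3}, applied to each column, give $\rho_{\Psi(k)}(x)\le C(\lambda x)^{-\delta}$ for $x\le r$. As $2\delta<1$, the expression in braces in Lemma~\ref{two} is bounded. Thus $\|S\|_{(\lambda)}\le C$.

It follows from this and Lemma~\ref{outer} that $u:=\Psi(k)-\Psi(l)$ satisfies $\rho_u(r)\le C(|k-l|/\lambda)^\alpha$. Since $-u''+Vu-k^2u=(k^2-l^2)\Psi(l)$, a second application of \eqref{ap3} proves \eqref{innerest} for the upper sign. For the lower sign use $\Psi(-k)=\Psi(k)S(k)^\dagger$.

Finally, H\"ormander's theorem \cite{Hor,CT} states that a function on $\R$ belongs to $\Mp_p$, $1<p<\infty$, if its rescaled dyadic pieces are bounded in the Sobolev space $H^s$ for some $s>1/2$. Our H\"older bound gives this for $1/2<s<\alpha$.
\end{proof}

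\subsection{$L^p$ boundedness on the half line}

\begin{lemma}\label{kernel}
Let $1<q\le2$ and $1/q<\alpha<1$, and let $\kappa$ be the convolution kernel of the multiplier $\psi(k/\lambda)a(k)$. Then $\|\kappa\|_1\le C\|a\|_{(\lambda)}$, and
\[
(|\kappa|*|g|)(z)\le C\|a\|_{(\lambda)}M_qg(y)\qquad\text{if }\lambda|y-z|\le2 .
\]
The same holds for the multiplier $\psi(-k/\lambda)a(-k)$.
\end{lemma}

\begin{proof}
By scaling we may take $\lambda=1$ and $\|a\|_{(1)}=1$. Then $\kappa$ is bounded. For $T\ge1$ the function $b:=\psi a$ satisfies $\|b(\cdot+1/T)-b\|_q\le CT^{-\alpha}$. Since $|e^{-it/T}-1|$ is bounded below for $T\le|t|\le2T$, the Hausdorff--Young inequality bounds the $L^{q'}$ norm of $\kappa$ on this set by $CT^{-\alpha}$. By H\"older's inequality the set contributes at most $CT^{1/q-\alpha}M_qg(y)$. We sum over $T=1,2,4,\dots$. Taking $|g|=1$ gives the $L^1$ bound.
\end{proof}

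\begin{proof}[Proof of Theorem~\ref{exact}]
The first assertion of (a) is Lemma~\ref{nec}. For the sufficiency statements we may assume that $S\in\Mp_p$; in (b) this is given by Proposition~\ref{inner}. Fix $1<q<\min\{p,2\}$ and $1/q<\alpha<1$. Let $g=\mathcal EY$ with $\hat g\in C_0^\infty(\R\setminus\{0\})$, and put $h:=\Sigma_\pm(D)g$. Then $\|h\|_p\le C\|Y\|_p$. Let $w_\lambda$ be obtained by inserting the factor $\psi(|k|/\lambda)$ in \eqref{W}, and write
\[
W_\pm Y=w_{\rm out}+w_{\rm in},\qquad w_{\rm out}(x):=\sum_{\lambda x>1}w_\lambda(x),\qquad w_{\rm in}(x):=\sum_{\lambda x\le1}w_\lambda(x).
\]
Let $\theta\in C_0^\infty(\R)$ equal $\sum_{\lambda\le1}\psi(|k|/\lambda)$ for $k\ne0$, and let $\lambda_x$ be the largest dyadic number with $\lambda_xx\le1$.

\emph{The outer part.} In the second formula in \eqref{W} write $f=e^{ikx}I+e^{ikx}(m-I)$. The first term contributes $h(x)-(\theta(D/\lambda_x)h)(x)$ to $w_{\rm out}(x)$, and this is bounded by $CMh(x)$. By Lemmas~\ref{outer} and \ref{kernel}, the second term contributes at most $C\sum_{\lambda x>1}(\lambda x)^{\alpha-1}M_qh(x)$. Hence $|w_{\rm out}|\le CM_qh$, and $\|w_{\rm out}\|_p\le C\|Y\|_p$.

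\emph{The inner part for $p<2$.} Let $t$ be dyadic. On $(t,2t]$ the function $w_{\rm in}$ coincides with $W_\pm$ applied to the restriction of $\theta(2tD)g$ to $\R^+$. Since $W_\pm$ is isometric in $L^2$, H\"older's inequality gives
\[
\int_t^{2t}|w_{\rm in}|^p\,dx\le t^{1-p/2}\|\hat g\|^p_{L^2(|k|\le1/t)}\le2\int_{t/2}^t(Tg)^p\,dx,
\]
where $Tg(x):=x^{-1/2}\|\hat g\|_{L^2(|k|\le1/x)}$. The operator $T$ is sublinear, and $Tg(x)\le C\min\{\|g\|_1x^{-1},\|g\|_2x^{-1/2}\}$. So it is of weak types $(1,1)$ and $(2,2)$, and by the Marcinkiewicz theorem it is bounded in $L^p$. Summing over $t$ completes the proof of (a).

\emph{Sufficiency in (b).} Choose $\delta$ with $\delta(H)<\delta<\min\{1/2,1/p\}$. We use the first formula in \eqref{W}, the estimate \eqref{innerest}, and Lemma~\ref{kernel} with $z=0$. For $\lambda x\le1$ and $1/\lambda\le y\le2/\lambda$ they give $|w_\lambda(x)|\le C(y/x)^\delta M_qg(y)$. Averaging in $y$ and summing in $\lambda$, we obtain
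\[
|w_{\rm in}(x)|\le C\int_1^\infty s^{\delta-1}(M_qg)(sx)\,ds .
\]
By Minkowski's inequality, $\|w_{\rm in}\|_p\le C\|M_qg\|_p\int_1^\infty s^{\delta-1-1/p}\,ds\le C\|Y\|_p$.

\emph{Necessity in (b).} Fix $\delta\in(\delta(H),1/2)$ and suppose that $W_\pm$ is bounded in $L^p$. We first show that $K_p$ is bounded. Let $\tau\in(0,1)$ be a small number, to be chosen; constants that depend on it are written $C_\tau$. Given $r>0$ and $v\in\C^n$, put $\lambda:=\tau/r$ and $\Phi_s(x):=\Psi(\mp\lambda s,x)v$.

The identity $[f(-k),\Psi(k)]=-2ikI$ at $x=1/\lambda$, together with Lemma~\ref{outer} and \eqref{loc}, gives $|v|\le C_\tau\rho_{\Phi_1}(r)$. By \eqref{innerest}, $\rho_{\Phi_s-\Phi_1}(r)\le C_\tau|s-1|^\alpha|v|$. So there is an $\varepsilon\in(0,1/2)$, independent of $r$ and $v$, such that
\[
\rho_{\Phi_s-\Phi_1}(r)\le\tfrac12\rho_{\Phi_1}(r),\qquad|s-1|\le\varepsilon .
\]
Take $0\le\nu\in C_0^\infty((1-\varepsilon,1+\varepsilon))$ with integral one, and set $u:=\int\nu(s)\Phi_s\,ds$. Then $|v|\le C_\tau\rho_u(r)$, and $\rho_{\Phi_s}(r)\le3\rho_u(r)$ on the support of $\nu$. Moreover $u=W_\pm Y$ with $Y(x)=\int\nu(s)\Psi_\Gamma(\mp\lambda s,x)v\,ds$. By scaling, $\|Y\|_p\le C_\tau r^{1/p}|v|$, and so
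\[
N_{p,r}(u)\le C_\tau\rho_u(r).
\]
The function $u$ satisfies \eqref{bc} and $-u''+Vu=G$, where $G=\int\nu(s)\lambda^2s^2\Phi_s\,ds$. Applying \eqref{ap3} to $\Phi_s$ we find
\[
r^2N_r(G)\le C\tau^2\rho_u(r),
\]
with $C$ independent of $\tau$. For small $\tau$, \eqref{ap1} now shows that $\phi:=\Pi_ru$ satisfies $\rho_\phi(r)\ge\frac12\rho_u(r)$. Thus the linear map $v\mapsto\phi$ is injective, and therefore onto $\Z$. By \eqref{ap2},
\[
N_{p,r}(\phi)\le\left(C_\tau+C\tau^2K_p(r)\right)\rho_\phi(r),\qquad\phi\in\Z,\ r>0 .
\]
Taking the supremum over $\phi$ and over $r\le R$, we get $K_p(R)\le C_\tau+C\tau^2K_p(R)$. We fix $\tau$ with $C\tau^2\le1/2$ and conclude that $K_p$ is bounded.

Let $E(r):=\int_0^r\rho_\phi^p\,dx$. By \eqref{rev}, the bound on $K_p$ and \eqref{loc}, there is a $C_1>1$ such that
\[
E(r)\le C\int_0^{2r}|\phi|^p\,dx\le C_1r\rho_\phi(r)^p=C_1r\frac{dE}{dr}.
\]
Hence $E(x)\le(x/y)^{1/C_1}E(y)$ for $x\le y$. Since $x\rho_\phi(x)^p\le CE(x)$ by \eqref{loc}, the estimate \eqref{G} holds with exponent $(1-1/C_1)/p$. Thus $\delta(H)<1/p$.

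\emph{Part (c).} Let $\phi\in\Z$, with $\phi(0)=Av$ and $\phi'(0)=Bv$. Then
\[
(|\phi|^2)''=2|\phi'|^2+2\phi^\dagger V\phi\ge0,\qquad(|\phi|^2)'(0)=2v^\dagger A^\dagger Bv\ge0 .
\]
So $|\phi|$ is nondecreasing, and \eqref{Gweak} holds with $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\beta_p=d(1+d)$ with $d=\min\{1/2,1/p\}$. If $\beta(V)<\beta_p$, Lemma~\ref{beta} gives $\delta(H)<d$. Then (a) follows from Theorem~\ref{exact}(b) and duality.

For $2<p<\infty$ take a smooth positive $\phi$ that is constant near zero and equals $x^{-1/p}$ for $x\ge1$, and put $V:=\phi''/\phi$. Then $\beta(V)=\beta_p$, the space $\Z$ is spanned by $\phi$, and $\delta(H)=1/p<1/2$. By Theorem~\ref{exact}(b), $W_\pm$ is unbounded in $L^p$.

For the potential of Proposition~\ref{example} below, Lemma~\ref{nec} excludes all $p\in(1,\infty)\setminus\{2\}$. Interpolation with $L^2$ then excludes $p=1$ and $p=\infty$.
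\end{proof}

\subsection{Boundedness in $L^1$ and $L^\infty$ on the half line}

\begin{proof}[Proof of Theorem~\ref{end}]
Take $\alpha=3/4$ and $q=2$, and define
\[
\epsilon(\lambda):=\int_0^\infty\min\{\lambda y,(\lambda y)^{-1/4}\}\,y\,|V(y)|\,dy .
\]
Since $V\in L^1_1$, the function $\epsilon$ is bounded, tends to zero as $\lambda\to0$, and satisfies
\[
\sum_\lambda\epsilon(\lambda)<\infty,\qquad\int_0^\infty\epsilon(\lambda)\,\frac{d\lambda}\lambda<\infty .
\]
With $r=1/\lambda$, each of the quantities $\eta(\lambda,r)$, $r\sigma(r)$ and $\lambda\int_0^\infty\min\{y,r\}^2|V|\,dy$ is at most $\epsilon(\lambda)$. By \eqref{volterra}, $|m(k,x)-I|\le C\int_x^\infty\min\{y,1/|k|\}|V|\,dy$. Together with Lemma~\ref{outer} this gives
\begin{equation}\label{close}
\rho_{\Psi(k)-\Psi^0(k)}(r)+\lambda\int_0^r|\Psi(k,x)-\Psi^0(k,x)|\,dx\le C\epsilon(\lambda),\qquad k\in I_\lambda .
\end{equation}

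\emph{(i) or (ii) implies (iii).} By Lemma~\ref{nec}, $\Sigma_\pm$ belongs to $\Mp_1$ or to $\Mp_\infty$. So the entries of $\Sigma_\pm-I$ are Fourier transforms of finite measures, and they vanish on a half line. By the F. and M. Riesz theorem they are Fourier transforms of functions $b$ in the Hardy space of a half plane. For such functions Hardy's inequality $\int|\hat b(k)|\,dk/|k|\le C\|b\|_1$ holds \cite{Duren}. This gives (iii).

\emph{(iii) implies (i) and (ii).} Let $s_\lambda:=\max_{I_\lambda}|S-\Gamma|$. As $\Gamma=\Gamma^\dagger$, we have $|S(l)-S(k)^\dagger|\le2s_\lambda$ on $I_\lambda$. Since $\Psi$ and $\Psi^0$ are bounded, Lemma~\ref{two} and \eqref{close} give
\[
\|S-\Gamma\|_{(\lambda)}\le C(s_\lambda+\epsilon(\lambda)).
\]
Averaging over a subinterval of $I_\lambda$ of length $\tau\lambda$ that contains a maximum point, we find
\[
s_\lambda\le\frac1{\tau\lambda}\int_{I_\lambda}|S(k)-\Gamma|\,dk+C\tau^\alpha(s_\lambda+\epsilon(\lambda)).
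\]
We fix $\tau$ small and absorb the term with $s_\lambda$. Then (iii) implies $\sum_\lambda\|S-\Gamma\|_{(\lambda)}<\infty$. By Lemma~\ref{kernel} and $S(-k)=S(k)^\dagger$, the multiplier $\Sigma_\pm-I$ has an integrable kernel.

Let $\mathcal R$ be the restriction to $\R^+$ and let $\mathbf K$ be the integral operator with kernel $K(x,y)$, $y>x$. As in \cite{W22}, \eqref{marchenko} and \eqref{W} give
\[
W_\pm=(I+\mathbf K)\,\mathcal R\,\Sigma_\pm(D)\,\mathcal E .
\]
Since $\sigma\in L^1$, Schur's test shows that $\mathbf K$ is bounded in every $L^p$. Hence $W_\pm$, and by duality $W_\pm^\dagger$, are bounded for $1\le p\le\infty$.

\emph{(iii) is equivalent to (iv).} Since $S(k)=S_\infty+O(1/k)$, the integral over $(1,\infty)$ in (iii) is finite exactly when $S_\infty=\Gamma$. It remains to study small $k$.

For $V\in L^1_1$, the equation $\phi''=V\phi$ has a matrix solution that tends to $I$, with derivative $O(\sigma(x))$, and one that equals $x(I+o(1))$, with derivative $I+o(1)$. Their columns span all solutions \cite{AM,AW}. Choose a basis $\phi_1,\dots,\phi_n$ of $\Z$ whose first $\mu$ elements span the bounded solutions in $\Z$, and put
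\[
c_j(r):=\phi_j(r)\quad(j\le\mu),\qquad c_j(r):=\phi_j'(r)\quad(j>\mu).
\]
The limits $c_j(\infty)$ exist, and they are linearly independent within each of the two groups. From $[\phi_i,\phi_j]=0$ we get, for $r\ge1$,
\begin{equation}\label{orth}
|c_i(r)^\dagger c_j(r)|=|\phi_i'(r)^\dagger\phi_j(r)|\le Cr\sigma(r)\le C\epsilon(1/r),\qquad i\le\mu<j .
\end{equation}
So the two groups of limits are orthogonal, and together they form a basis of $\C^n$.

Put $e_j:=1$ for $j\le\mu$ and $e_j:=-1$ for $j>\mu$. We claim that, for $r=1/\lambda\ge1$,
\begin{equation}\label{claim}
S(\lambda)^\dagger c_j(r)=e_jc_j(r)+O(\lambda+\epsilon(\lambda)).
\end{equation}
For $j\le\mu$ set $\phi:=\phi_j$ and $\ell(x):=\phi_j(r)$. For $j>\mu$ set $\phi:=\lambda\phi_j$ and $\ell(x):=\lambda x\phi_j'(r)$. In both cases $\phi$ and $\ell$ are bounded on $[0,r]$, the numbers $\rho_\phi(r)$ and $\rho_\ell(r)$ are bounded, and
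\begin{equation}\label{close2}
\rho_{\phi-\ell}(r)+\lambda\int_0^r|\phi-\ell|\,dx\le C(\lambda+\epsilon(\lambda)).
\end{equation}
In the first case \eqref{close2} follows from $|\phi_j'|\le C\sigma$. In the second it follows from $|\phi_j(y)|\le C(1+y)$ and
\[
\phi_j(x)-x\phi_j'(r)=\phi_j(0)-\int_0^r\min\{x,y\}V(y)\phi_j(y)\,dy .
\]
Now, by \eqref{green} with $\Psi=\Psi(\lambda)$ and $\Psi^0=\Psi^0(\lambda)$,
\[
[\phi,\Psi](r)=-\lambda^2\int_0^r\phi^\dagger\Psi\,dx,\qquad[\ell,\Psi^0](r)=[\ell,\Psi^0](0)-\lambda^2\int_0^r\ell^\dagger\Psi^0\,dx .
\]
Subtracting and using \eqref{close} and \eqref{close2}, we obtain $|[\ell,\Psi^0](0)|\le C\lambda(\lambda+\epsilon(\lambda))$. This Wronskian equals $i\lambda c_j(r)^\dagger(S(\lambda)-I)$ if $j\le\mu$, and $-\lambda c_j(r)^\dagger(S(\lambda)+I)$ if $j>\mu$. This proves \eqref{claim}.

Letting $\lambda\to0$ in \eqref{claim}, we recover the following description of $S(0)$ (compare \cite{AKW}):
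\begin{equation}\label{S0}
S(0)=I\ \text{ on }\ \{\phi(\infty):\phi\in\Z\text{ bounded}\},\qquad S(0)=-I\ \text{ on its orthogonal complement}.
\end{equation}
Since the $c_j(r)$ converge to a basis, \eqref{claim} also shows that $\int_0^1|S(k)-\Gamma|\,dk/k<\infty$ if and only if
\begin{equation}\label{allj}
\int_1^\infty|(e_jI-\Gamma)c_j(r)|\,\frac{dr}r<\infty,\qquad j=1,\dots,n .
\end{equation}
Thus (iii) implies (iv).

Conversely, assume (iv). Then \eqref{allj} holds for $j\le\mu$. Let $P:=(I+\Gamma)/2$. By \eqref{S0}, the vectors $Pc_i(r)$, $i\le\mu$, converge to a basis of the range of $P$. So for $j>\mu$ and large $r$, \eqref{orth} gives
\[
|Pc_j(r)|\le C\sum_{i\le\mu}|c_i(r)^\dagger Pc_j(r)|\le C\sum_{i\le\mu}|(I-P)c_i(r)|+C\epsilon(1/r).
\]
Hence \eqref{allj} holds for $j>\mu$ too, and (iii) follows.

Finally, \eqref{dini} is trivial for $\Gamma=I$. If $S(0)=\Gamma$ and $\phi\in\Z$ is bounded, then $(I-\Gamma)\phi(\infty)=0$ by \eqref{S0}, and so $|(I-\Gamma)\phi(x)|\le C\int_x^\infty y|V|\,dy$. The integral in \eqref{dini} is therefore at most $C\int_1^\infty y\log y\,|V|\,dy$.
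\end{proof}

\subsection{$L^p$ boundedness on the line}

With the choices \eqref{fold} we have $W_{\pm,\R}=\mathbf UW_\pm\mathbf U^\dagger$, and $\mathbf U$ is an isomorphism of the corresponding $L^p$ spaces.

\begin{proof}[Proof of Theorem~\ref{line1}]
The potential \eqref{fold} is block diagonal, and Lemma~\ref{beta} does not involve the boundary condition. Applying it to each block, we see that $\beta(\mathcal V)<\beta_p$ implies $\delta(H)<\min\{1/2,1/p\}$. Then Theorem~\ref{exact}(b) gives the first assertion.

For the second, extend the potentials of Theorem~\ref{main}(b) evenly. On even functions the wave operators reduce to those of the half line with the Neumann condition. The last assertion is Theorem~\ref{exact}(c), since $(I+\Gamma)(I-\Gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{line2}]
As $S_\R-I=(S-\Gamma)\Gamma$, part (b) and the first assertion of (a) follow from Theorem~\ref{end}.

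Suppose that there is no point interaction. Then $S_\infty=\Gamma$, and $\Z$ corresponds to the space of all solutions of $\phi''=\mathcal V\phi$ on $\R$. The bounded ones have the form $f_l(0,\cdot)v$. By \eqref{S0}, $S(0)=\Gamma$ if and only if all the functions $f_l(0,\cdot)v$ are bounded and have equal limits at $\pm\infty$, that is, if and only if $f_l(0,x)\to I$ as $x\to-\infty$. In that case \eqref{dini} is the same as \eqref{linedini}. Moreover, \eqref{linedini} itself forces this limit, because each solution either converges or grows linearly at $-\infty$. This proves (a).

For (c), take a smooth positive $\phi$ with $\phi(x)=1$ for $x\le0$ and $\phi(x)=1+1/\log x$ for $x\ge2$, and put $\mathcal V:=\phi''/\phi$. Then $\mathcal V(x)=O(x^{-2}\log^{-2}x)$ as $x\to+\infty$, and $f_l(0,x)=\phi(x)$ tends to one at both ends. So $S_\R(0)=S_{\R,\infty}=I$, but \eqref{linedini} fails.
\end{proof}

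\appendix
\section{The scattering matrix for a potential with $|V(x)|\le\frac34x^{-2}$}

In this appendix $n=1$, the boundary condition is the Neumann condition, and $q_*(x):=\frac34x^{-2}$. We show that, under the constraint $|V|\le q_*$, the values of $S$ can be approximately prescribed on long arithmetic progressions. The constant $3/4$ enters as the threshold of Weyl's limit point case at the origin.

For $\kappa>0$, the equation $-u''+q_*u=\kappa^2u$ has real solutions $u_\kappa^+$ and $u_\kappa^-$ that are multiples of the Bessel solutions $\sqrt xJ_1(\kappa x)$ and $\sqrt xY_1(\kappa x)$. We normalize them so that
\[
u^+_\kappa(x)\sim x^{3/2},\qquad u^-_\kappa(x)\sim x^{-1/2},\qquad x\to0 .
\]
These asymptotics can be differentiated. The \emph{direction} at $x$ of a nonzero real solution $u$ is the point $(u(x):u'(x))$ of the real projective line $\mathbb P$. Let $\mathcal A$ be the set of real measurable functions $q$ on $\R^+$ such that $|q|\le q_*$ everywhere and $q=q_*$ near zero. For $q\in\mathcal A$, the solution of $-u''+qu=\kappa^2u$ that equals $u^+_\kappa$ near zero is called regular. We denote its direction at $r$ by $d_\kappa(q,r)$.

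\begin{lemma}\label{control}
Let $\mathcal K\subset\R^+$ be finite, let $r>0$, and let $U_\kappa\subset\mathbb P$, $\kappa\in\mathcal K$, be nonempty open sets. Then there is a $q\in\mathcal A$ with $d_\kappa(q,r)\in U_\kappa$ for all $\kappa\in\mathcal K$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Given $\kappa_0>0$ and $\omega\in\mathbb P$, we construct $q_a\in\mathcal A$, for small $a>0$, such that
\[
d_{\kappa_0}(q_a,r)=\omega,\qquad\lim_{a\to0}d_\kappa(q_a,r)=d_\kappa(q_*,r)\quad\text{for }\kappa\ne\kappa_0 .
\]
If $\omega=d_{\kappa_0}(q_*,r)$ we take $q_a=q_*$. Otherwise $\omega$ is the direction at $r$ of a solution $w=u^-_{\kappa_0}+cu^+_{\kappa_0}$.

Let $L:=e^{10}$. For $1\le s\le L$ consider the potential that equals $-q_*$ on $(a/s,a)$ and $q_*$ elsewhere. For $s=1$ and small $a$, the regular solution at $\kappa_0$ has no zeros in $(0,a]$. For $s=L$ it has at least two, by Sturm comparison with the functions $\sqrt x\sin(2^{-1/2}\log x+\text{const})$. Its Pr\"ufer angle at $a$ is continuous in $s$, and therefore takes every value modulo $\pi$. We choose $s$ so that this solution is proportional to $w$ on $[a,r]$, and call the resulting potential $q_a$.

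Let $u_0$ be the multiple of the regular solution at $\kappa_0$ that equals $w$ on $[a,r]$. Let $u$ be a multiple of the regular solution at $\kappa\ne\kappa_0$ that equals $c_+u^+_\kappa+c_-u^-_\kappa$ on $[a,r]$, with $c_+^2+c_-^2=1$. Both $\rho_u(a)$ and $\rho_{u_0}(a)$ are $O(a^{-1/2})$. By \eqref{loc}, whose constant is uniform for $|q|\le q_*$, the functions $u$ and $u_0$ are $O(a^{-1/2})$ on $[a/L,a]$. The same bound holds on $(0,a/L]$, where they are multiples of the increasing functions $u_\kappa^+$ and $u_{\kappa_0}^+$. Hence $\int_0^a|uu_0|\,dx\le C$.

By \eqref{green}, $(\kappa^2-\kappa_0^2)\int_0^ruu_0\,dx=[u,u_0](r)$, which is bounded as $a\to0$. It follows that $c_-\int_a^ru^-_\kappa w\,dx$ is bounded. The integral is asymptotic to $\log(1/a)$. Thus $c_-\to0$, as required.

\emph{Step 2.} We prove the lemma, for all $r$ at once, by induction on the number of $\kappa\in\mathcal K$ with $d_\kappa(q_*,r)\notin U_\kappa$. If there are none, take $q=q_*$. Otherwise let $\kappa_0$ be one of them. Step 1 gives a $q_1\in\mathcal A$ such that $d_\kappa(q_1,r)\in U_\kappa$ for $\kappa=\kappa_0$, and also for every $\kappa$ with $d_\kappa(q_*,r)\in U_\kappa$.

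Choose $b<r$ with $q_1=q_*$ on $(0,b)$. The equation with potential $q_1$ transports directions from $b$ to $r$ by a homeomorphism of $\mathbb P$. Let $\tilde U_\kappa$ be the preimage of $U_\kappa$. The number of $\kappa$ with $d_\kappa(q_*,b)\notin\tilde U_\kappa$ is smaller than before. By induction there is a $q_2\in\mathcal A$ with $d_\kappa(q_2,b)\in\tilde U_\kappa$ for all $\kappa$. Take $q=q_2$ on $(0,b)$ and $q=q_1$ on $[b,\infty)$.
\end{proof}

\begin{lemma}\label{extend}
Let $V_0$ be real, bounded and supported in $[0,R]$, with $|V_0|\le q_*$, and let $\zeta_1,\dots,\zeta_N\in\{1,-1\}$. There are $\lambda>0$ and a real compactly supported potential $V_1$, with $|V_1|\le q_*$ and $V_1=V_0$ on $(0,R)$, whose scattering matrix satisfies $|S(\lambda j)-\zeta_j|<1/N$ for $j=1,\dots,N$.
\end{lemma}

\begin{proof}
Let $\varphi(k,x)$ denote the solution with $\varphi(k,0)=1$ and $\varphi'(k,0)=0$. If the potential vanishes for $x>1/\lambda$, then $t\mapsto\varphi(\lambda j,t/\lambda)$ is proportional to $e^{-ijt}+S(\lambda j)e^{ijt}$ for $t\ge1$. So $S(\lambda j)$ is the image of the direction of this function at $t=1$ under a homeomorphism of $\mathbb P$ onto the unit circle, which does not depend on $\lambda$. By Lemma~\ref{control} there is a $q\in\mathcal A$ such that the image of $d_j(q,1)$ is at distance less than $1/N$ from $\zeta_j$, for each $j$.

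For the potential $V_0$, the function $\varphi(0,x)$ is affine and not identically zero for $x>R$. So we can fix $R_1>R$ with $2R_1\varphi'(0,R_1)+\varphi(0,R_1)\ne0$. For small $\lambda$ define
\[
V_1(x):=\begin{cases}V_0(x),&x\le R_1,\\ \lambda^2q(\lambda x),&R_1<x\le1/\lambda,\\0,&x>1/\lambda .\end{cases}
\]
Then $|V_1|\le q_*$. Let $q=q_*$ on $(0,b)$. On $[\lambda R_1,b]$ we have $\varphi(\lambda j,t/\lambda)=c_+u_j^+(t)+c_-u_j^-(t)$. Computing the Wronskians with $u_j^\pm$ at $t=\lambda R_1$, and using the choice of $R_1$, we find $c_-/c_+=O(\lambda^2)$. Hence the direction at $t=1$ tends to $d_j(q,1)$ as $\lambda\to0$, and any sufficiently small $\lambda$ will do.
\end{proof}

\begin{prop}\label{example}
There is a bounded real potential with $|V|\le q_*$ such that $S\notin\Mp_p$ for every $p\in(1,\infty)\setminus\{2\}$.
\end{prop}

\begin{proof}
For $N=2,4,8,\dots$ let $P_N(t)=\sum_{j=1}^N\zeta_{N,j}e^{ijt}$ be the Rudin--Shapiro polynomials, for which $\zeta_{N,j}=\pm1$ and $\|P_N\|_\infty\le\sqrt{2N}$. Starting from $V_0=0$ and $R=1$, we apply Lemma~\ref{extend} successively with these signs.

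For fixed $k\ne0$, \eqref{volterra} and \eqref{defS} show that $S(k)$ depends continuously on $V\in L^1$. So after each step we can take the next $R$ so large that no later modification, which has $L^1$ norm at most $3/(4R)$, changes the $N$ values just obtained by more than $1/N$. We also let $R\to\infty$. In the limit we obtain a potential $V$, which vanishes on $(0,1)$ and satisfies $|V|\le q_*$, and numbers $\lambda_N>0$ such that
\[
|S(\lambda_Nj)-\zeta_{N,j}|\le2/N,\qquad1\le j\le N .
\]

Suppose that $S\in\Mp_p$. Since $\Mp_p=\Mp_{p'}$, we may assume $p>2$. Let $\chi$ be smooth, equal to zero for $k\le1/4$ and to one for $k\ge1/2$. The functions $\chi(k)S(\lambda_Nk)$ are continuous, and their $\Mp_p$ norms are bounded uniformly in $N$. By de Leeuw's theorem \cite{dL}, the restriction to $\mathbb Z$ of a continuous element of $\Mp_p$ is a multiplier of $L^p$ on the circle, with no larger norm. Applied to $P_N$, these multipliers give functions that differ from $\sum_{j=1}^Ne^{ijt}$ by at most $2$. Therefore $N^{1-1/p}\le CN^{1/2}$ for all our $N$, which is impossible.
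\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} Z. S. Agranovich and V. A. Marchenko, \emph{The Inverse Problem of Scattering Theory}, Gordon and Breach, New York, 1963.
\bibitem{AKW} T. Aktosun, M. Klaus and R. Weder, Small-energy analysis for the self-adjoint matrix Schr\"odinger operator on the half line, J. Math. Phys. 52 (2011), 102101.
\bibitem{AW} T. Aktosun and R. Weder, \emph{Direct and Inverse Scattering for the Matrix Schr\"odinger Equation}, Springer, 2021.
\bibitem{CT} A. P. Calder\'on and A. Torchinsky, Parabolic maximal functions associated with a distribution, II, Adv. Math. 24 (1977), 101--171.
\bibitem{DF} P. D'Ancona and L. Fanelli, $L^p$-boundedness of the wave operator for the one dimensional Schr\"odinger operator, Comm. Math. Phys. 268 (2006), 415--438.
\bibitem{dL} K. de Leeuw, On $L_p$ multipliers, Ann. of Math. 81 (1965), 364--379.
\bibitem{DMW} V. Duch\^ene, J. L. Marzuola and M. I. Weinstein, Wave operator bounds for one-dimensional Schr\"odinger operators with singular potentials and applications, J. Math. Phys. 52 (2011), 013505.
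\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New York, 1970.
\bibitem{GY} A. Galtbayar and K. Yajima, The $L^p$-continuity of wave operators for one dimensional Schr\"odinger operators, J. Math. Sci. Univ. Tokyo 7 (2000), 221--240.
\bibitem{Guy} D. L. Guy, Hankel multiplier transformations and weighted $p$-norms, Trans. Amer. Math. Soc. 95 (1960), 137--189.
\bibitem{Hor} L. H\"ormander, Estimates for translation invariant operators in $L^p$ spaces, Acta Math. 104 (1960), 93--140.
\bibitem{HT} A. Hoshiya and K. Taira, Modified wave operators are unbounded on $L^p$ for $p\ne2$, arXiv:2609.29729.
\bibitem{HY} S. Huang and X. Yao, Counterexamples to the $L^1$ and $L^\infty$ boundedness of the one-dimensional wave operators, arXiv:2606.17898.
\bibitem{MSZ} C. Miao, X. Su and J. Zheng, The $W^{s,p}$-boundedness of stationary wave operators for the Schr\"odinger operator with inverse-square potential, arXiv:2110.01969.
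\bibitem{Shen} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, Ann. Inst. Fourier 55 (2005), 173--197.
\bibitem{W99} R. Weder, The $W_{k,p}$-continuity of the Schr\"odinger wave operators on the line, Comm. Math. Phys. 208 (1999), 507--520.
\bibitem{W22} R. Weder, The $L^p$ boundedness of the wave operators for matrix Schr\"odinger equations, J. Spectr. Theory 12 (2022), 707--744; arXiv:1912.12793.
\bibitem{Wig} E. P. Wigner, Lower limit for the energy derivative of the scattering phase shift, Phys. Rev. 98 (1955), 145--147.
\end{thebibliography}
\end{document}
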